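\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Img}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Proper subgroups of $C_{ns}^+(p)$ and discriminants of isogenous curves}
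\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $E$ be a non-CM elliptic curve over $\Q$ and let $p>37$ be a prime. If the Galois
representation on $E[p]$ is not surjective, its image is known to lie in the normaliser
$C_{ns}^+(p)$ of a non-split Cartan subgroup. Completing work of Zywina and of Le Fourn and
Lemos, Furio and Lombardo proved that the image is then the whole normaliser, and that its
index-3 subgroup $G(p)$ is not the image for any $p>5$. Their proof combines an explicit isogeny
estimate, Weil's bounds for character sums and two computer calculations. We give a short proof
that needs none of these and treats small and large primes together. The main point is that, if
the image were a proper subgroup, the boundedness of $(\Im\tau)^6|\Delta(\tau)|$ would force
$|j(E)|<5p^3$, while $j(E)$ would be an integer divisible by $p^4$.
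\end{abstract}

\tableofcontents

\section{Introduction}

For an elliptic curve $E/\Q$ and a prime $p$, let
\[
\rho_{E,p}:\Gal(\Qbar/\Q)\to\GL(E[p])\cong\GL_2(\F_p)
\]
be the representation on the $p$-torsion of $E$. When $E$ has no complex multiplication, Serre
\cite{serre72} showed that $\rho_{E,p}$ is onto for all large $p$, and he raised the following
problem.

\begin{question}[Serre's uniformity question over $\Q$]\label{question}
Is $\rho_{E,p}$ surjective for all non-CM curves $E/\Q$ as soon as $p$ exceeds an absolute
constant?
\end{question}

The constant is expected to be $37$. (A positive answer with the constant $2^{2^{161}}$ has very
recently been announced, see \cite[\S1.4]{turcas}; it plays no role here.) For $p$ odd, we write
$C_{ns}(p)$ for a non-split Cartan subgroup of $\GL_2(\F_p)$ and $C_{ns}^+(p)$ for its
normaliser. The other maximal subgroups of $\GL_2(\F_p)$ were dealt with by Serre \cite{serre81},
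Mazur \cite{mazur78}, Bilu--Parent \cite{bp} and Bilu--Parent--Rebolledo \cite{bpr}, with the
following outcome.

\begin{theorem}[Serre, Mazur, Bilu, Parent, Rebolledo]\label{thm:containment}
If $E/\Q$ has no complex multiplication, $p>37$, and $\rho_{E,p}$ is not surjective, then
$\Img\rho_{E,p}$ is conjugate to a subgroup of $C_{ns}^+(p)$.
\end{theorem}

Zywina \cite[Proposition 1.13]{zywina} found that only one proper subgroup of $C_{ns}^+(p)$ has
to be considered. If $C_{ns}(p)$ is chosen to be normalised by $s=\operatorname{diag}(1,-1)$,
this is the subgroup $G(p)$ of index $3$ generated by $s$ and the cubes of $C_{ns}(p)$. Le Fourn
and Lemos \cite[Theorem 1.2]{lfl} excluded it when $j(E)\notin\Z$ or $p>1.4\cdot10^7$, and Furio
and Lombardo settled all the remaining cases.

\begin{theorem}[Furio, Lombardo {\cite[Theorems 1.5 and 1.6]{fl}}]\label{thm:FL}
Let $E/\Q$ be a non-CM elliptic curve and let $p$ be a prime.
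\begin{enumerate}
\item If $p>37$, then $\Img\rho_{E,p}$ is $\GL_2(\F_p)$ or a conjugate of $C_{ns}^+(p)$.
\item If $p>5$, then $\Img\rho_{E,p}$ is not conjugate to $G(p)$.
\end{enumerate}
\end{theorem}

The bound in (2) is optimal, because $G(5)$ was already known to occur
\cite[Theorem 1.4]{zywina}.

The proof in \cite{fl} starts from the integrality of $j(E)$, quoted from \cite{lfl}. Runge's
method for a product of Siegel functions, together with Weil's bounds, gives
$\log|j(E)|\ll p^{1/4}$, and a refinement of the Gaudron--R\'emond isogeny theorem turns this
into $p<103000$. A machine computation of exponential sums in this range then gives
$\log|j(E)|<40$, and a second computation eliminates the $105860$ remaining pairs $(j,p)$. For
$p=11$ and $p=17$, earlier results on rational points of modular curves are quoted.

The purpose of this paper is to give a short proof of Theorem \ref{thm:FL} that can be checked by
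hand. We deduce it from the following statement.

\begin{theorem}\label{thm:main}
Let $E/\Q$ be an elliptic curve and let $p\ge11$ be a prime different from $13$. If
$\Img\rho_{E,p}$ is conjugate to a proper subgroup of $C_{ns}^+(p)$, then $j(E)=0$.
\end{theorem}

Let us describe the proof. We call a subgroup of order $p$ of $E[p]$ a \emph{line}. To each line
$C$ we attach a number $u(E,C)$, the quotient of the discriminants of $E/C$ and $E$. These
numbers are values of the classical modular unit $p^{12}\Delta(p\tau)/\Delta(\tau)$ on $X_0(p)$.
There are three steps.
\begin{itemize}
\item \emph{At $p$}, the Newton polygon of the formal group shows that $v_p(j(E))\ge4$. This
divisibility was discovered by Furio and Lombardo, and our proof is a condensed form of theirs.
The same argument recovers Zywina's result, and shows that the lines fixed by complex conjugation
have only $d=(p+1)/3$ Galois conjugates.

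\item \emph{At the other primes}, $j(E)$ is integral. For non-CM curves and $p>37$ this is the
result of Le Fourn and Lemos used in \cite{fl}. We include a direct proof, which also covers $11$
and $17$. Like theirs, it rests on Mazur's Eisenstein quotient of $J_0(p)$, but the $p$-adic
valuation of $u$ takes the place of the formal immersion argument.

\item \emph{At infinity}, we prove that $|j(E)|<5p^3$. This is the main new point. Write
$E(\C)\cong\C/(\Z+\tau\Z)$ with $\tau$ reduced, and suppose that $j=j(E)$ is large. The line
$C_0=\langle1/p\rangle$ is fixed by complex conjugation, and $|u(E,C_0)|$ is about
$p^{12}|j|^{1-p}$. Since $(\Im\tau)^6|\Delta(\tau)|$ is bounded, every $|u(E,C)|$ is at most
about $p^6|j|$. The product of $u(E,C)$ over the $d$ conjugates of $C_0$ is a non-zero integer,
and this forces $|j|\ll p^3$.
\end{itemize}
The last step is still an instance of Runge's method, brought to this subject by Bilu and Parent
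\cite{bp}; Le Fourn \cite{lefourn} applied it to the same unit on $X_0(p)$. The bounds on $|j|$
in \cite{lefourn,lfl,fl} come from expansions in powers of $q^{1/p}$. Using modularity instead
gives a bound that is polynomial in $p$, with an exponent smaller than $4$. As a result, no upper
bound on $p$ is needed and no cases are left to check.

We use no result of \cite{fl}, \cite{lfl} or \cite{zywina} in the proof of Theorem
\ref{thm:main}. Apart from standard facts on elliptic and modular curves, its only input is
Mazur's theorem that the Eisenstein quotient has finitely many rational points.

Section \ref{sec:prelim} introduces the numbers $u(E,C)$. The three steps occupy Sections
\ref{sec:local}, \ref{sec:integrality} and \ref{sec:bound}, and they are put together in Section
\ref{sec:conclusion}.

\section{Preliminaries}\label{sec:prelim}

We view $\Qbar$ as a subfield of $\C$, which fixes a complex conjugation. The mod-$p$ cyclotomic
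character is denoted by $\chi$, so that $\det\rho_{E,p}=\chi$.

\subsection{The normaliser of a non-split Cartan subgroup}

Identify $\F_p^2$ with $\F_{p^2}$, so that $C_{ns}(p)$ consists of the maps $x\mapsto ax$ and
$C_{ns}^+(p)\setminus C_{ns}(p)$ of the maps $x\mapsto ax^p$, with $a\in\F_{p^2}^\times$. The
group $C_{ns}(p)/\F_p^\times$ permutes the $p+1$ lines simply transitively. An element of
$C_{ns}(p)$ with an eigenvalue in $\F_p$ is scalar, and every element of
$C_{ns}^+(p)\setminus C_{ns}(p)$ has scalar square. In particular,
\begin{equation}\label{eq:eigenvalues}
\text{if $g\in C_{ns}^+(p)$ has eigenvalues $\alpha,\beta\in\F_p$, then $\alpha^2=\beta^2$.}
\end{equation}
This has the following well-known consequence.

\begin{lemma}\label{lem:2p}
Let $p\ge5$ and let $E/\Q$ satisfy $\Img\rho_{E,p}\subseteq C_{ns}^+(p)$. If $\ell$ is a prime
with $v_\ell(j(E))<0$, then $\ell\ne2$ and $\ell\ne p$.
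\end{lemma}

\begin{proof}
Over $\Q_\ell$, the curve $E$ is a quadratic twist of a Tate curve. For $\sigma$ in a
decomposition group at $\ell$, the eigenvalues of $\rho_{E,p}(\sigma)$ are therefore
$\pm\chi(\sigma)$ and $\pm1$, and \eqref{eq:eigenvalues} gives $\chi(\sigma)^2=1$. If $\ell$ is
$2$ or $p$, there is such a $\sigma$ with $\chi(\sigma)=2$, and $4\ne1$ in $\F_p$.
\end{proof}

\subsection{The size of $\Delta$ and $j$}

For $\tau$ in the upper half plane we put $q=e^{2\pi i\tau}$ and
\[
\Delta(\tau)=q\prod_{n\ge1}(1-q^n)^{24},\qquad \|\Delta\|(\tau)=(\Im\tau)^6|\Delta(\tau)|.
\]
The function $\|\Delta\|$ is invariant under $\SL_2(\Z)$. Let $\mathcal F$ be the standard
fundamental domain, on which $\Im\tau\ge\sqrt3/2$. We shall use the elementary inequality
\cite[Lemma 1]{bmz}
\begin{equation}\label{eq:jq}
|j(\tau)|\le|q|^{-1}+2079\qquad\text{for }\tau\in\mathcal F.
\end{equation}

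\begin{lemma}\label{lem:Delta}
If $\Im\tau\ge\sqrt3/2$, then $e^{-1/8}|q|\le|\Delta(\tau)|\le e^{1/8}|q|$. For every $\tau$ in
the upper half plane, $\|\Delta\|(\tau)\le e^{-6+1/8}$.
\end{lemma}

\begin{proof}
If $\Im\tau\ge\sqrt3/2$, then $|q|\le e^{-\pi\sqrt3}<1/230$, so
\[
\bigl|\log|\Delta(\tau)/q|\bigr|\le24\sum_{n\ge1}\frac{|q|^n}{1-|q|}
=\frac{24|q|}{(1-|q|)^2}<\frac18 .
\]
For the second assertion we may take $\tau\in\mathcal F$. It then follows from the first, because
$y^6e^{-2\pi y}\le(ye^{-y})^6\le e^{-6}$ for all $y>0$.
\end{proof}

\subsection{Discriminants of isogenous curves}

Given a non-zero invariant differential $\omega$ on an elliptic curve $E$, let $\Delta(E,\omega)$
be the discriminant of any Weierstrass equation for $E$ whose associated differential is
$\omega$. We have $\Delta(E,\lambda\omega)=\lambda^{-12}\Delta(E,\omega)$ for every non-zero
scalar $\lambda$.

\begin{definition}
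Let $E$ be an elliptic curve over a field of characteristic $0$, let $C\subset E[p]$ be a line
and let $\varphi:E\to E/C$ be the quotient map. We set
\[
u(E,C)=\frac{\Delta(E/C,\omega')}{\Delta(E,\varphi^*\omega')},
\]
where $\omega'$ is any non-zero invariant differential on $E/C$.
\end{definition}

This number is non-zero and does not depend on $\omega'$. If $E$ is defined over $\Q$, it is
algebraic, and $\sigma(u(E,C))=u(E,\sigma C)$ for all $\sigma\in\Gal(\Qbar/\Q)$. The next two
lemmas are classical.

\begin{lemma}\label{lem:u-finite}
Let $E/\Q$ have potentially good reduction at a finite place $v$ of $\Qbar$. Let $\omega$ and
$\omega'$ be the differentials of equations for $E$ and $E/C$ with good reduction at $v$, and
write $\varphi^*\omega'=\lambda\omega$. Then $v(u(E,C))=12\,v(\lambda)\ge0$. In particular, if
$j(E)\in\Z$, then $u(E,C)$ is an algebraic integer.
\end{lemma}

\begin{proof}
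We have $u(E,C)=\lambda^{12}\Delta(E/C,\omega')/\Delta(E,\omega)$, and both discriminants are
units at $v$. As $\varphi$ extends to the smooth models, $\lambda$ is integral at $v$.
\end{proof}

\begin{lemma}\label{lem:u-infinite}
Let $E=\C/(\Z+\tau\Z)$, and choose $\tau_C$ with $E/C\cong\C/(\Z+\tau_C\Z)$. Then
\[
|u(E,C)|=p^6\,\frac{\|\Delta\|(\tau_C)}{\|\Delta\|(\tau)}
\qquad\text{and}\qquad
u(E,\langle1/p\rangle)=p^{12}\,\frac{\Delta(p\tau)}{\Delta(\tau)}.
\]
\end{lemma}

\begin{proof}
A lattice $\Lambda=\Omega(\Z+\tau\Z)$ has covolume $|\Omega|^2\Im\tau$ and satisfies
$\Delta(\C/\Lambda,dz)=(2\pi/\Omega)^{12}\Delta(\tau)$. Hence
$|\Delta(\C/\Lambda,dz)|=(2\pi)^{12}\|\Delta\|(\tau)/\operatorname{covol}(\Lambda)^6$. The
lattice of $E/C$ contains that of $E$ with index $p$, which gives the first formula. For
$C=\langle1/p\rangle$ it is $\frac1p(\Z+p\tau\Z)$, which gives the second.
\end{proof}

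\section{Local analysis}\label{sec:local}

From here to the end of Section \ref{sec:bound}, we fix $E/\Q$ and $p$ as in Theorem
\ref{thm:main}. Thus
\[
p\ge11,\qquad p\ne13,\qquad G:=\Img\rho_{E,p}\subsetneq C_{ns}^+(p).
\]
The conditions on $p$ say exactly that $p-1\nmid24$. In this section we study $E$ at the prime
$p$ and prove the following.

\begin{proposition}\label{prop:local}
We have $p\equiv2\pmod3$, the group $G\cap C_{ns}(p)$ is the subgroup of cubes of $C_{ns}(p)$,
and $v_p(j(E))\ge4$.
\end{proposition}

The first two assertions are due to Zywina \cite{zywina} and the third to Furio and Lombardo
\cite[Section 3]{fl}. We follow their arguments, which go back to Serre \cite[\S1]{serre72}. What
we need from the theory of the canonical subgroup of Lubin and Katz \cite{katz73} is proved
directly in Lemma \ref{lem:formal}.

\subsection{The formal group}

Let $F$ be the completion of the maximal unramified extension of $\Q_p$. We fix an embedding
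$\Qbar\subset\overline F$ and let $v$ be the valuation of $\overline F$ with $v(p)=1$. For $n$
prime to $p$, the only extension of $F$ of degree $n$ is the cyclic extension $F(p^{1/n})$.

Choose an equation $y^2=x^3+a_0x+b_0$ for $E$ over $\Q$, with discriminant
$\Delta_0=-16(4a_0^3+27b_0^2)$. By Lemma \ref{lem:2p},
\begin{equation}\label{eq:vj}
v(j(E))=3v(a_0)-v(\Delta_0)\ge0 .
\end{equation}
It follows that $v(\Delta_0)=\min\{3v(a_0),2v(b_0)\}$, so the denominator $e$ of $v(\Delta_0)/12$
lies in $\{1,2,3,4,6\}$. Over $K=F(p^{1/e})$ we can rescale to an equation with good reduction
\[
y^2=x^3+ax+b,\qquad a,b\in\mathcal O_K,\qquad v(j(E))=3v(a).
\]
Let $t=-x/y$ be the parameter of its formal group and write $[p](t)=pt+c_2t^2+c_3t^3+\cdots$.
Modulo $p\mathcal O_K$, the coefficient $c_p$ is the Hasse invariant \cite[\S12.4]{km}. By
Deuring's formula, this is the coefficient of $x^{p-1}$ in $(x^3+ax+b)^{(p-1)/2}$. Thus
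\begin{equation}\label{eq:hasse}
c_p\equiv\sum_{\substack{i,k\ge0\\2i+3k=(p-1)/2}}m_{i,k}\,a^ib^k\pmod{p\mathcal O_K},
\end{equation}
where the $m_{i,k}$ are multinomial coefficients dividing $\bigl(\frac{p-1}2\bigr)!$, hence prime
to $p$.

\begin{lemma}\label{lem:formal}
The curve $E$ has supersingular reduction over $K$, every non-zero $P\in E[p]$ satisfies
$v(t(P))=1/(p^2-1)$, and $v(c_p)\ge1$.
\end{lemma}

\begin{proof}
If the reduction were ordinary, every $\sigma\in\Gal(\overline F/K)$ would act on $E[p]$ with
eigenvalues $\chi(\sigma)$ and $1$. By \eqref{eq:eigenvalues}, the group
$\chi(\Gal(\overline F/K))$ would lie in $\{\pm1\}$. Its index in $\F_p^\times$ divides $e$, so
$p-1$ would divide $2e$ and hence $24$, which is not the case.

The reduction is therefore supersingular. The zeros of $[p](t)$ of positive valuation are the
$p^2$ numbers $t(P)$ with $P\in E[p]$, and the corresponding part of the Newton polygon runs from
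$(1,1)$ to $(p^2,0)$. For each real $\alpha$, the points with $v(t(P))\ge\alpha$ form a subgroup
of $E[p]$. So if the non-zero points do not all have the same valuation, there is a line $C$ such
that the $p^2-p$ points outside $C$ have a common valuation $\beta$ and the points of $C$ have
larger valuation. The polygon then has a vertex with abscissa $p$, whence
\[
0<v(c_p)=p(p-1)\beta<1 .
\]
As $c_p\in K$, we get $p(p-1)\beta=k/e$ for an integer $k$ with $0<k<e<p$, and $p$ divides the
denominator of $\beta$. This is impossible, since $[K(E[p]):F]$ divides $e|G|$, which is prime to
$p$.

Hence the polygon is a single segment, of slope $-1/(p^2-1)$, and $v(c_p)\ge p/(p+1)>5/6$. Since
$v(c_p)\in\frac1e\Z\cup\{\infty\}$ and $e\le6$, it follows that $v(c_p)\ge1$.
\end{proof}

\begin{corollary}\label{cor:vu}
For every line $C$ we have $v(u(E,C))=12/(p+1)$.
\end{corollary}

\begin{proof}
In the notation of Lemma \ref{lem:u-finite}, the isogeny $\varphi$ induces a homomorphism of
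formal groups $\varphi(t)=\lambda t+\cdots$ over the integers of a finite extension of $K$. It is
non-zero modulo the maximal ideal, because $[p]$ factors through it. Its zeros of positive
valuation are the $t(P)$ with $P\in C$, and they are simple, as $\varphi$ is \'etale in
characteristic $0$. By Weierstrass preparation, $v(\lambda)=(p-1)/(p^2-1)=1/(p+1)$.
\end{proof}

\subsection{The image of inertia}

\begin{proof}[Proof of Proposition \ref{prop:local}]
Let $I\subseteq G$ be the image of $\Gal(\overline F/F)$. Its order $N$ is prime to $p$, so $I$
is cyclic and $F(E[p])=F(p^{1/N})$. Thus $K(E[p])$ has degree $\operatorname{lcm}(e,N)$ over $F$,
and Lemma \ref{lem:formal} gives
\[
p^2-1\mid\operatorname{lcm}(e,N).
\]
Since $e\mid12$ and $24\mid p^2-1$, we deduce that $(p^2-1)/3$ divides $N$, and that $p^2-1$
divides $N$ if $3\nmid e$. In particular $N>2(p-1)$. The elements of
$C_{ns}^+(p)\setminus C_{ns}(p)$ have order dividing $2(p-1)$, so $I$ is a subgroup of
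$C_{ns}(p)$, of index $1$ or $3$.

Complex conjugation has eigenvalues $1$ and $-1$, so its image in $G$ is not in $C_{ns}(p)$. As
$G\ne C_{ns}^+(p)$, the group $G$ cannot contain $C_{ns}(p)$. Hence $I$ has index $3$, the group
$G\cap C_{ns}(p)=I$ is the subgroup of cubes, and $3\mid e$.

The condition $3\mid e$ means that $3\nmid v(\Delta_0)$. By \eqref{eq:vj}, either $j(E)=0$, or
$v(j(E))$ is a positive integer not divisible by $3$. In both cases $v(a)>0$, and so $v(b)=0$.
The sum in \eqref{eq:hasse} then has the valuation of its term with the smallest $i$. This index
is $0$ if $p\equiv1\pmod3$ and $1$ if $p\equiv2\pmod3$. Since $v(c_p)\ge1$, we must have
$p\equiv2\pmod3$ and $v(a)\ge1$. Therefore $v(j(E))\ge3$, and we have just seen that the value
$3$ is excluded.
\end{proof}

From now on we write $d=(p+1)/3$, an integer which is at least $4$.

\begin{corollary}\label{cor:orbit}
Each of the two lines fixed by complex conjugation has exactly $d$ Galois conjugates.
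\end{corollary}

\begin{proof}
Let $c\in G$ be the image of complex conjugation. We have $G=I\cup Ic$, so a line fixed by $c$
has the same orbit under $G$ as under $I$. As $p\equiv2\pmod3$, every scalar is a cube, and
$I/\F_p^\times$ is a group of order $d$ acting freely on the lines.
\end{proof}

\section{Integrality of the $j$-invariant}\label{sec:integrality}

The goal of this section is the following result.

\begin{proposition}\label{prop:integral}
We have $j(E)\in\Z$.
\end{proposition}

For non-CM curves and $p\notin\{11,17,37\}$ this is \cite[Theorem 1.2(b)]{lfl}, so a reader who
only wants Theorem \ref{thm:FL}(1) may quote that result, as is done in \cite{fl}, and go to
Section \ref{sec:bound}. The idea of using the Eisenstein quotient of $J_0(p)$ in this problem is
due to Le Fourn and Lemos. The homomorphism $\delta$ below is an elementary substitute for the
specialisation to the component group at $p$, which Mazur \cite{mazur77} used to study
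$X_0(p)(\Q)$.

Let $X=X_0(p)$, with its two rational cusps $\infty$ and $0$, and let $J$ be its Jacobian. Both
have good reduction outside $p$. Let $\mathbb T$ be the commutative ring of endomorphisms of $J$
generated by the Atkin--Lehner involution $w$ and the Hecke operators $T_r$ for primes $r\ne p$.
The Eisenstein ideal $\mathfrak I\subseteq\mathbb T$ is generated by $1+w$ and the elements
$1+r-T_r$. Put $\gamma=\bigcap_{k\ge1}\mathfrak I^k$.

\begin{theorem}[Mazur {\cite[Theorem 4]{mazur77}}]\label{thm:mazur}
The Eisenstein quotient $J/\gamma J$ has finitely many rational points.
\end{theorem}

By Lemma \ref{lem:u-infinite}, the number $u(E,C)$ is the value at the point $(E,C)\in X(\Qbar)$
of the function $u=p^{12}\Delta(p\tau)/\Delta(\tau)\in\Q(X)$. The transformation law and the
product expansion of $\Delta$ give
\begin{equation}\label{eq:divu}
u\circ w=p^{12}/u,\qquad \operatorname{div}u=(p-1)\bigl((\infty)-(0)\bigr).
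\end{equation}
For a divisor $D=\sum n_x(x)$ on $X_{\Qbar}$ disjoint from the cusps, we write
$u(D)=\prod u(x)^{n_x}$. This lies in $\Q^\times$ when $D$ is rational. Let $\kappa\in J(\Q)$ be
the class of $(\infty)-(0)$.

\begin{lemma}\label{lem:delta}
There is a homomorphism $\delta:J(\Q)\to\Z/(p-1)\Z$ such that:
\begin{enumerate}
\item $\delta([D])=v_p(u(D))$ for every rational divisor $D$ of degree $0$ disjoint from the
cusps;
\item $\delta(\kappa)=12$;
\item $\delta$ vanishes on $\mathfrak I\cdot J(\Q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each closed point $x$ of $X$ choose a uniformiser $\pi_x\in\Q(X)$. For $f\in\Q(X)^\times$,
let $f^*(x)\in\Q(x)^\times$ be the value of $f\pi_x^{-\ord_xf}$ at $x$. Set
\[
\delta(x)=v_p\bigl(N_{\Q(x)/\Q}\,u^*(x)\bigr)\bmod(p-1)
\]
and extend $\delta$ linearly to rational divisors. Since $p-1$ divides $\ord_xu$, the choice of
$\pi_x$ is immaterial. Weil reciprocity \cite[Chapter III, no.~4]{serreAG} states that
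\[
\prod_xN_{\Q(x)/\Q}\Bigl(u^*(x)^{\ord_xf}\,f^*(x)^{-\ord_xu}\Bigr)=\pm1 .
\]
Taking valuations modulo $p-1$, we find $\delta(\operatorname{div}f)=0$. As $X$ has a rational
point, $J(\Q)$ is the group of rational divisors of degree $0$ modulo principal ones. So $\delta$
is defined on $J(\Q)$, and it satisfies (1).

At $\infty$ take the uniformiser $1/j=q+\cdots$, and at $0$ take $(1/j)\circ w$. Then
$u^*(\infty)=p^{12}$, and $u^*(0)=1$ by \eqref{eq:divu}. This proves (2).

For (3), represent a class in $J(\Q)$ by a rational divisor $D$ disjoint from the cusps. As
$\deg D=0$, equation \eqref{eq:divu} gives $u(wD)=u(D)^{-1}$. Moreover $u(T_rD)=u_r(D)$, where
$u_r$ is the function on $X$ given by
\[
u_r(\tau)=u(r\tau)\prod_{k=0}^{r-1}u\Bigl(\frac{\tau+k}r\Bigr).
\]
It has no zeros or poles outside the two cusps, and its order at $\infty$ is $(r+1)(p-1)$. It is
therefore a constant multiple of $u^{r+1}$, and $u(T_rD)=u(D)^{r+1}$. Thus each generator of
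$\mathfrak I$ maps the $\mathbb T$-module $J(\Q)$ into $\ker\delta$.
\end{proof}

\begin{lemma}\label{lem:reduction}
If $\xi\in J(\Q)$ reduces to $0$ modulo a prime $\ell\notin\{2,p\}$, then $\delta(\xi)=0$.
\end{lemma}

\begin{proof}
By Krull's intersection theorem there is $\theta\in1+\mathfrak I$ with $\theta\gamma=0$. The
endomorphism $\theta$ factors through $J/\gamma J$, so $\theta\xi$ is a torsion point by Theorem
\ref{thm:mazur}. It reduces to $0$ modulo $\ell$. Reduction modulo an odd prime of good reduction
is injective on rational torsion points \cite[Appendix]{katz81}, so $\theta\xi=0$. By Lemma
\ref{lem:delta}(3), $\delta(\xi)=\delta(\theta\xi)=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:integral}]
By Corollary \ref{cor:orbit} there is a Galois orbit $S$ consisting of $d$ lines. The divisor
\[
D=3\sum_{C\in S}(E,C)-\sum_{\text{all }C}(E,C)
\]
is rational, of degree $3d-(p+1)=0$. By Corollary \ref{cor:vu}, all the $u(E,C)$ have the same
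valuation, so $\delta([D])=0$.

Suppose that $v_\ell(j(E))<0$ for some prime $\ell$. By Lemma \ref{lem:2p} we have
$\ell\notin\{2,p\}$. The second sum in $D$ is the fibre of $j:X\to\mathbb P^1$ above $j(E)$.
Modulo a place of $\Qbar$ over $\ell$, it reduces to the fibre above infinity, which is
$(\infty)+p(0)$. So one of the $p+1$ points $(E,C)$ reduces to $\infty$ and the others reduce to
$0$. Hence $D$ reduces to $m\bigl((\infty)-(0)\bigr)$, where $m=2$ if the exceptional line is in
$S$ and $m=-1$ otherwise. Lemma \ref{lem:reduction}, applied to $m\kappa-[D]$, gives
$12m\equiv0\pmod{p-1}$. This contradicts $p-1\nmid24$.
\end{proof}

\section{An upper bound on $|j(E)|$}\label{sec:bound}

We now come to the estimate that replaces the analytic and computational parts of \cite{fl}.

\begin{proposition}\label{prop:bound}
We have $|j(E)|<5p^3$.
\end{proposition}

\begin{proof}
Let $\Lambda$ be the period lattice of a differential on $E$ defined over $\Q$. It is stable
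under complex conjugation, and the isomorphism $\C/\Lambda\cong E(\C)$ commutes with conjugation.
Write $\Lambda=\Omega(\Z+\tau\Z)$ with $\tau\in\mathcal F$, and put $Q=|q|^{-1}=e^{2\pi\Im\tau}$.
By \eqref{eq:jq}, and because $2079<2p^3$, it suffices to prove that $Q<3p^3$. As
$e^{2\pi}<536$, we may assume that $\Im\tau>1$.

The only shortest non-zero vectors of $\Lambda$ are then $\pm\Omega$, so
$\overline\Omega=\pm\Omega$. The line $C_0=\langle\Omega/p\rangle$ is thus fixed by complex
conjugation, and by Corollary \ref{cor:orbit} its Galois orbit $S$ has $d$ elements. The product
\[
U=\prod_{C\in S}u(E,C)
\]
is a non-zero rational number. It is an algebraic integer by Proposition \ref{prop:integral} and
Lemma \ref{lem:u-finite}, so $|U|\ge1$.

Since $\Im\tau>1$, Lemma \ref{lem:Delta} gives
$\|\Delta\|(\tau)\ge|\Delta(\tau)|\ge e^{-1/8}Q^{-1}$. From Lemmas \ref{lem:Delta} and
\ref{lem:u-infinite} we get
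\[
|u(E,C_0)|\le e^{1/4}p^{12}Q^{1-p}<2p^{12}Q^{1-p},
\qquad
|u(E,C)|\le e^{-6+1/4}p^6Q<\frac{p^6Q}{300}\quad\text{for every line }C.
\]
Therefore
\[
1\le|U|<2p^{12}Q^{1-p}\Bigl(\frac{p^6Q}{300}\Bigr)^{d-1}.
\]
As $p=3d-1$, this can be rewritten as
\[
\Bigl(\frac Q{p^3}\Bigr)^{2d-1}<\frac{2(3d-1)^9}{300^{\,d-1}}.
\]
The right-hand side is less than $175$ for $d=4$, and it decreases for $d\ge4$ because
$(14/11)^9<300$. Since $2d-1\ge7$ and $3^7>175$, we conclude that $Q<3p^3$.
\end{proof}

\begin{remark}
The inequality $|U|\ge1$ is a concrete form of Faltings' inequality
$h(E/C_0)\le h(E)+\frac12\log p$ for the stable height \cite[Lemma 5]{faltings}. Comparing the
values of $\|\Delta\|$ at isogenous curves is a familiar device in the study of heights of Hecke
orbits and of modular polynomials; see \cite{autissier,pazuki}. It is decisive here because $C_0$
lies in an orbit containing only a third of the lines. For an orbit containing two thirds of
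them, the same computation would give the exponent $12$ in place of $3$.
\end{remark}

\section{Conclusion of the proof of Theorems \ref{thm:FL} and \ref{thm:main}}
\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
After a choice of basis of $E[p]$, we are in the setting of Sections \ref{sec:local} to
\ref{sec:bound}. There we showed that:
\begin{itemize}
\item $j(E)$ is an integer (Proposition \ref{prop:integral});
\item $p^4$ divides $j(E)$ (Proposition \ref{prop:local});
\item $|j(E)|<5p^3<p^4$ (Proposition \ref{prop:bound}).
\end{itemize}
Hence $j(E)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:FL}]
A non-CM curve has $j(E)\ne0$, so (1) follows from Theorems \ref{thm:containment} and
\ref{thm:main}. For (2), suppose that $p>5$ and that $\Img\rho_{E,p}$ is conjugate to $G(p)$. The
determinant of every element of $G(p)$ is a cube, while $\det\rho_{E,p}=\chi$ is surjective. Thus
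$p\equiv2\pmod3$, and so $p\ge11$ and $p\ne13$. Since $G(p)$ is a proper subgroup of
$C_{ns}^+(p)$, Theorem \ref{thm:main} gives $j(E)=0$, a contradiction.
\end{proof}

\begin{remark}
The exception in Theorem \ref{thm:main} does occur: for the primes $p\equiv2,5\pmod9$ considered
there, some curves with $j=0$ have image conjugate to $G(p)$ \cite[Proposition 1.16]{zywina}.
\end{remark}

\end{document}
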